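\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Nonexistence of symmetric positive solutions]{Nonexistence of symmetric positive solutions to Choquard equations with potentials, and the optimal decay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the symmetry group has finite orbits, the existence theorems for symmetric positive solutions of the Choquard equation prescribe the rate at which the potential approaches its limit. We show that such a condition cannot be removed. For the quadratic nonlinearity, in a range containing the physical case, we construct smooth, even, axially symmetric potentials with a positive limit for which there is no axially symmetric positive solution, at any action level. Examples with tail $\kappa|x|^{-(N-\alpha)}$ exist if and only if $\kappa\ge\kappa_*$, where $\kappa_*$ is an explicit multiple of the mass of the ground state.
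\end{abstract}

\maketitle

\section{Introduction}

We study positive solutions of the Choquard equation
\begin{equation}\label{PV}\tag{$P_V$}
-\Delta u+V(x)u=(I_\alpha*u^2)u,\qquad u\in H^1(\R^N),
\end{equation}
where
\[
I_\alpha(x)=\frac{A_\alpha}{|x|^{N-\alpha}},\qquad
A_\alpha=\frac{\Gamma(\frac{N-\alpha}2)}{\Gamma(\frac\alpha2)2^\alpha\pi^{N/2}},
\]
is the Riesz potential. The parameters satisfy
\begin{equation}\label{range}
N\ge3,\qquad N-2<\alpha<N,\qquad \alpha\ge2,
\end{equation}
and the potential satisfies
\begin{equation}\label{V1}
V\in C^0(\R^N),\qquad \inf_{\R^N}V>0,\qquad \lim_{|x|\to\infty}V(x)=V_\infty>0 .
\end{equation}
The choice $N=3$, $\alpha=2$ gives the Choquard--Pekar, or Schr\"odinger--Newton, equation (see \cite{Lieb,MVSguide}). Solutions are the critical points of the action
\[
\I_V(u)=\frac12\int_{\R^N}(|\nabla u|^2+Vu^2)-\frac14\int_{\R^N}(I_\alpha*u^2)u^2 .
\]
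The loss of compactness of $\I_V$ is governed by the limit problem
\begin{equation}\label{Pinf}\tag{$P_\infty$}
-\Delta u+V_\infty u=(I_\alpha*u^2)u,\qquad u\in H^1(\R^N).
\end{equation}
Up to translations, \eqref{Pinf} has exactly one positive solution, the radial least action solution $\omega$. This is classical in the physical case \cite{Lieb,MaZhao} and has recently been proved in general \cite{FLZ,XZZ}; see \cite{Ma} for subquadratic powers.

If $V\le V_\infty$, then \eqref{PV} has a least action solution \cite{Lions}. Otherwise one may need solutions at higher levels, and symmetry is a natural way to reach them. Let $G$ be a closed subgroup of $O(N)$, let $V$ be $G$-invariant and put
\[
\ell(G)=\min\{\#Gx: x\ne0\}.
\]
For $\ell(G)=\infty$, hypothesis \eqref{V1} alone gives a positive $G$-invariant solution, as shown by Cingolani, Clapp and Secchi \cite{CCS}. The finite case was treated by Clapp and Salazar \cite{CS} for $\ell(G)\ge3$, and by Maia, Pellacci and Schiera \cite{MPS} for $\ell(G)\ge2$. Both papers allow more general powers. For the quadratic one, both require $V-V_\infty$ to lie below an exponentially decaying function. Decay conditions also appear in the nonsymmetric result \cite{MPS2} and in its models for the local equation \cite{BahriLi,BahriLions}.

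These conditions serve to push a variational level below a compactness threshold. When they fail, that particular construction may fail, but this says nothing about solutions of higher action. So the basic question is whether any decay condition is needed: \emph{do \eqref{V1} and $\ell(G)\ge2$ already guarantee a positive $G$-invariant solution?} The usual obstruction to existence, monotonicity of $V$ in a fixed direction \cite{EL}, is incompatible with \eqref{V1}. The only counterexamples of this kind that we know of concern the local equation on the real line (see \cite{Sato}).

We answer the question in the negative and determine the optimal condition. Write $x=(x_1,x')\in\R\times\R^{N-1}$ and call a function \emph{axially symmetric} if it depends only on $x_1$ and $|x'|$. Set
\begin{equation}\label{kstar}
\kappa_*=\frac{A_\alpha}{2^{N-\alpha+1}}\int_{\R^N}\omega^2 .
\end{equation}
In the physical case $\kappa_*=\|\omega\|_2^2/16\pi$. Our main result is the following.

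\begin{theorem}\label{thm1}
Assume \eqref{range}. For every $\kappa\ge\kappa_*$ there is $V\in C^\infty(\R^N)$ satisfying \eqref{V1} such that
\begin{itemize}
\item[(i)] $V$ is a function of $|x_1|$ and $|x'|$, nonincreasing in both;
\item[(ii)] $|x|^{N-\alpha}(V(x)-V_\infty)\to\kappa$ as $|x|\to\infty$, and if $\kappa>\kappa_*$ then $V(x)=V_\infty+\kappa|x|^{-(N-\alpha)}$ outside a compact set;
\item[(iii)] Problem \eqref{PV} has no axially symmetric positive solution.
\end{itemize}
\end{theorem}

In (iii) there is no restriction on the action or on the Morse index, and the solution need not be even in $x_1$. The potential is invariant under $G_0=O(1)\times O(N-1)$, and $\ell(G_0)=2$. An elementary test function computation gives existence below $\kappa_*$. Thus the rate, the constant and the borderline case are all determined.

\begin{theorem}\label{thm2}
Assume \eqref{range} and let $\kappa\ge0$. The following are equivalent.
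\begin{itemize}
\item[(a)] For every closed subgroup $G$ of $O(N)$ with $2\le\ell(G)<\infty$, and every $G$-invariant $V$ satisfying \eqref{V1} and
\begin{equation}\label{decay}
\limsup_{|x|\to\infty}|x|^{N-\alpha}(V(x)-V_\infty)\le\kappa,
\end{equation}
Problem \eqref{PV} has a positive $G$-invariant solution.
\item[(b)] $\kappa<\kappa_*$.
\end{itemize}
\end{theorem}

The construction also shows that symmetry can be broken by all positive solutions at once, and not only by those of least action.

\begin{theorem}\label{thm3}
Assume \eqref{range}. There is a smooth $G_0$-invariant potential satisfying \eqref{V1} for which \eqref{PV} has a positive least action solution, while none of its positive solutions is axially symmetric.
\end{theorem}

Let us describe the mechanism. Two copies of $\omega$ placed at $\pm Re_1$ attract each other, while the tail $\kappa|x|^{-(N-\alpha)}$ pushes them apart. The two forces balance exactly when $\kappa=\kappa_*$. To this tail we add a wall of height $e^L$ in the slab $|x_1|<L$, which fades out very slowly as $|x'|$ grows. One would expect a solution sitting on top of the wall. However, since $\alpha>N-2$, such a solution would be so heavy that $-\Delta+V-I_\alpha*u^2$ could not be nonnegative outside the wall. This obstruction was used by Moroz and Van Schaftingen \cite{MVSsemi} to rule out semiclassical concentration for vanishing potentials.

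The main difficulty is to exclude solutions of arbitrarily large mass, whose shape is not known beforehand, uniformly with respect to the wall. We do so with a local and approximate version of the moving plane method \cite{GNN,MaZhao}, combined with decay estimates of Agmon type \cite{Agmon} (Lemma \ref{planes}). Once the mass is bounded, a solution consists of finitely many bumps on the axis. Local Poho\v zaev identities, used as in \cite{LPW}, then show that the two innermost bumps cannot be in equilibrium.

Our proof uses the quadratic nonlinearity and the axial symmetry in an essential way. It does not treat other powers, and it does not show that \eqref{decay} is optimal for each individual group. The broader question whether \eqref{V1} always yields some positive solution, symmetric or not, is not settled here.

Section \ref{sec2} contains the setting and two preliminary lemmas. The short Section \ref{sec3} deals with $\kappa<\kappa_*$. Section \ref{sec4} deals with $\kappa\ge\kappa_*$ and ends with the proofs of the three theorems. The two results that we quote are stated in the Appendix.

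\section{Setting of the problem and preliminaries}\label{sec2}

From now on \eqref{range} is in force, and
\[
s=N-\alpha,\qquad\text{so that}\qquad 0<s<2,\quad s\le N-2 .
\]
The substitution $u(x)=V_\infty^{(2+\alpha)/4}\tilde u(\sqrt{V_\infty}\,x)$ multiplies both $\kappa$ and $\kappa_*$ by $V_\infty^{s/2-1}$. Hence we may and do assume $V_\infty=1$. We put $m=\|\omega\|_2^2$, $c_\infty=\I_1(\omega)$, and
\[
c_V^G=\inf_{u}\max_{t>0}\I_V(tu)
=\inf_u\frac{\big(\int|\nabla u|^2+Vu^2\big)^2}{4\int(I_\alpha*u^2)u^2},
\]
where $u$ runs over the nonzero $G$-invariant functions in $H^1(\R^N)$. This is the least action on the symmetric Nehari manifold.

For a positive solution $u$ of \eqref{PV} we write
\[
d\mu=u^2\,dx,\qquad M=\mu(\R^N),\qquad \phi=I_\alpha*u^2,\qquad \Psi=V-\phi,
\]
so that $-\Delta u+\Psi u=0$, and we set
\[
\Q(\varphi)=\int_{\R^N}(|\nabla\varphi|^2+\Psi\varphi^2).
\]
We denote by $\dist_\infty$ the distance in the maximum norm. For a closed set $S$ we put
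\[
S^r=\{x:\dist_\infty(x,S)\le r\}.
\]
A quantity is $O(T^{-\infty})$ if it is $O(T^{-j})$ for every $j$. The inequalities of H\"older and Hardy give
\begin{equation}\label{hardy}
\|I_\alpha*\varphi^2\|_\infty\le C\|\varphi\|_2^{2-s}\|\nabla\varphi\|_2^s
\qquad(\varphi\in H^1(\R^N)).
\end{equation}

In the rest of this section $V$ is smooth and bounded, $V\ge3/4$, and $u$ is a positive solution. By \eqref{hardy} and elliptic regularity, $u$ is bounded. Since $\alpha>1$, the function $\phi$ is $C^1$ with bounded gradient, and it vanishes at infinity. Hence $u\in C^2$, and $u$ decays exponentially.

\begin{lemma}\label{basic}
The following conclusions hold.
\begin{enumerate}
\item $\|\phi\|_\infty\ge3/4$, and there are $C,q>0$, depending only on $N,\alpha$, such that
\[
\|\phi\|_\infty+\|u\|_\infty^2+\int_{\R^N}(|\nabla u|^2+Vu^2)\le CM^q .
\]
\item $\Q(\chi u)=\int|\nabla\chi|^2d\mu$ for every bounded Lipschitz $\chi$, and $\Q\ge0$ on $H^1(\R^N)$.
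\item If $V\le\Lambda$ on $B_1(y)$, then $\mu(B_r(y))\le C(N,\alpha,\Lambda)\,r^s$ for all $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Testing the equation with $u$ gives $\int(|\nabla u|^2+Vu^2)\le\|\phi\|_\infty M$. So $\|\phi\|_\infty\ge3/4$, and \eqref{hardy} yields $\|\phi\|_\infty\le CM^{2/(2-s)}$. In particular $M$ is bounded away from zero. The local estimate for $-\Delta u\le\|\phi\|_\infty u$, on balls of radius $\|\phi\|_\infty^{-1/2}$, gives $u^2\le C\|\phi\|_\infty^{N/2}M$. This proves (1).

The identity in (2) follows by testing with $\chi^2u$. Taking $\chi=\varphi/u$ with $\varphi\in C_c^\infty$, and using density, we get $\Q\ge0$.

For (3), note that $\phi\ge A_\alpha(1+r)^{-s}\mu(B_r(y))$ on $B_1(y)$. Then apply $\Q\ge0$ to a translate of a fixed nonzero function in $C_c^\infty(B_1)$.
\end{proof}

\begin{lemma}\label{agmon}
Let $S$ be closed and $r,\sigma>0$. Suppose that $\Q(\varphi)\ge\sigma\|\varphi\|_2^2$ for all $\varphi\in H^1(\R^N)$ vanishing outside $S^r$. Then
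\[
\mu(S)\le\Big(\frac{j^2}{\sigma r^2}\Big)^jM\qquad\text{for every integer }j\ge1 .
\]
\end{lemma}

\begin{proof}
For $i=0,\dots,j-1$ use Lemma \ref{basic}(2) with $\chi=(1-\frac jr\dist_\infty(\cdot,S^{ir/j}))_+$. This gives $\sigma\mu(S^{ir/j})\le(j/r)^2\mu(S^{(i+1)r/j})$, and we iterate.
\end{proof}

\section{Case $\kappa<\kappa_*$}\label{sec3}

We follow the scheme of \cite{CCS,CS,MPS}. The competitor is a sum of bumps with disjoint supports, which interact only through the Riesz potential.

\begin{proposition}\label{exist}
Let $2\le\ell(G)<\infty$. If $V$ is $G$-invariant and satisfies \eqref{V1} and \eqref{decay} with $\kappa<\kappa_*$, then \eqref{PV} has a positive $G$-invariant solution.
\end{proposition}

\begin{proof}
Let $\ell=\ell(G)$ and let $\{\xi_1,\dots,\xi_\ell\}$ be an orbit on the unit sphere. Take a radial $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin, and set
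\[
\omega_R=\chi(\cdot/\sqrt R)\,\omega,\qquad \psi_R=\sum_{i=1}^\ell\omega_R(\cdot-R\xi_i).
\]
The function $\psi_R$ is $G$-invariant, and for large $R$ its summands have disjoint supports. Recall that $\omega$ decays exponentially and that $\|\omega\|_{H^1}^2=\int(I_\alpha*\omega^2)\omega^2=4c_\infty$. Since $\ell\ge2$ and $|\xi_i-\xi_j|\le2$, we obtain
\begin{align*}
\int(|\nabla\psi_R|^2+V\psi_R^2)&\le\ell\big(4c_\infty+\kappa mR^{-s}\big)+o(R^{-s}),\\
\int(I_\alpha*\psi_R^2)\psi_R^2&\ge\ell\big(4c_\infty+A_\alpha m^2(2R)^{-s}\big)+o(R^{-s}).
\end{align*}
Therefore $c_V^G\le\ell c_\infty-\frac12\ell m(\kappa_*-\kappa)R^{-s}+o(R^{-s})$. So $c_V^G<\ell c_\infty$, and Lemma \ref{compact} applies.
\end{proof}

\section{Case $\kappa\ge\kappa_*$}\label{sec4}

Fix $\bar\kappa>\kappa_*$. Fix also a smooth nonincreasing $\beta:\R\to[0,1]$ which equals $1$ on $(-\infty,-1]$ and is positive exactly on $(-\infty,0)$. We call a potential \emph{admissible} if
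\begin{equation}\label{adm}
V(x)=1+v(|x|)+W(x),\qquad W(x)=\beta(|x_1|-L)\,h(|x'|),
\end{equation}
where $L\ge3$ and the following conditions hold.
\begin{itemize}
\item[(A1)] $v\in C^\infty([0,\infty))$ is nonincreasing, constant near $0$, $v(0)\le2\bar\kappa$, and
\[
v(r)=s\int_r^\infty\frac{k(t)}{t^{s+1}}\,dt\qquad(r\ge1)
\]
for a smooth nonincreasing function $k:[1,\infty)\to[\kappa_*,\bar\kappa]$.
\item[(A2)] $h\in C_c^\infty([0,\infty))$, $h\ge-\frac14$, $h=e^L$ on $[0,NL]$, and
\[
|h'(r)|\le\frac1{L\,r\log r}\qquad(r>1).
\]
\end{itemize}
Such functions $h$ exist because $\int^\infty\frac{dr}{r\log r}=\infty$. Admissible potentials are smooth and $G_0$-invariant, and they satisfy \eqref{V1} and $V\ge3/4$. By Lemma \ref{basic}(3),
\begin{equation}\label{local}
\mu(B_r(y))\le Cr^s\qquad\text{if }|y_1|\ge L+1,\ r\ge1 .
\end{equation}
The constants in the statements below do not depend on $L$, $v$ or $h$. We shall argue along sequences of admissible potentials and positive solutions. We omit the index of the sequence and pass to subsequences freely.

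\subsection{A priori bound}

By a \emph{box} we mean a product of $N$ compact intervals. Let $P$ be a box whose edges have length at least $2T$, and let $F$ be one of its $2N$ faces, with outer unit normal $e$. We put
\[
\delta=T/8,\qquad \phi_F=I_\alpha*\big(u^2\one_{\R^N\setminus F^{4\delta}}\big).
\]
For $x\in F^{3\delta}$ we have
\begin{equation}\label{field}
-\partial_e\phi_F(x)=sA_\alpha\int_{\R^N\setminus F^{4\delta}}\frac{(x-y)\cdot e}{|x-y|^{s+2}}\,d\mu(y).
\end{equation}
In this integral $|x-y|\ge\delta$, and $(x-y)\cdot e\ge\delta$ whenever $y\in P$.

The next lemma concerns a face with little mass beyond it. If the potential and the distant mass together pull inwards there, then there is almost no mass on either side of the face.

\begin{lemma}\label{planes}
There is $K=K(N,\alpha)>0$ with the following property. Consider a sequence of positive solutions, numbers $T\to\infty$, boxes $P$ with edges of length between $2T$ and $CT$, and faces $F$ of $P$. Assume that, for some constants $c,C>0$,
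\begin{gather}
M\le CT^s,\qquad \mu(P^T\setminus P)\le T^{-K},\label{H1}\\
\partial_e(V-\phi_F)\ge cT^{-s-1}\quad\text{on }F^{3\delta}.\label{H2}
\end{gather}
Then $\mu(F^{\delta/4})=O(T^{-\infty})$.
\end{lemma}

\begin{proof}
Put $\gamma=cT^{-s-1}$ and $b=2q$. By Lemma \ref{basic}(1), $u^2\le T^b$ for large $T$. Let $t=t(x)$ be the signed distance from the hyperplane containing $F$, so that $t\le0$ on $P$. For $|\lambda|\le\delta$ write $x^\lambda=x+2(\lambda-t)e$, and $g_\lambda(x)=g(x^\lambda)$ for any function $g$. Set
\[
\rho=u^2\one_{F^{4\delta}},\qquad
f^\lambda=(\rho-\rho_\lambda)_+\one_{\{t>\lambda\}},\qquad
H_\lambda=F^\delta\cap\{t>\lambda\}.
\]

\textbf{Step 1.} There is $K_1=K_1(N,\alpha)>0$ such that, for large $T$, the bound $\|f^\lambda\|_1\le T^{-K_1}$ implies
\begin{equation}\label{refl}
\Psi-\Psi_\lambda\ge\gamma(t-\lambda)\quad\text{on }H_\lambda .
\end{equation}
Indeed, $I_\alpha(x-y)\ge I_\alpha(x^\lambda-y)$ when $x$ and $y$ both lie in $\{t>\lambda\}$. So for $x\in H_\lambda$,
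\begin{align*}
(I_\alpha*\rho)(x)-(I_\alpha*\rho)(x^\lambda)
&=\int_{\{t>\lambda\}}\big[I_\alpha(x-y)-I_\alpha(x^\lambda-y)\big](\rho-\rho_\lambda)(y)\,dy\\
&\le(I_\alpha*f^\lambda)(x)-(I_\alpha*f^\lambda)(x^\lambda)
\le2(t-\lambda)\|\nabla I_\alpha*f^\lambda\|_\infty .
\end{align*}
The segment from $x$ to $x^\lambda$ lies in $F^{3\delta}$, and $\Psi=V-\phi_F-I_\alpha*\rho$. Hence \eqref{H2} gives
\[
\Psi-\Psi_\lambda\ge2(t-\lambda)\big(\gamma-\|\nabla I_\alpha*f^\lambda\|_\infty\big)\quad\text{on }H_\lambda .
\]
For every $r>0$ we have $\|\nabla I_\alpha*f^\lambda\|_\infty\le C(r^{\alpha-1}T^b+r^{-s-1}\|f^\lambda\|_1)$. Take $r=T^{-b-3}$ and $K_1=3(b+4)$. Since $\alpha\ge2$ and $s<2$, the right hand side is at most $CT^{-3}\le\gamma/2$. This proves \eqref{refl}.

\textbf{Step 2.} Let $K=2(K_1+N+b)$. We show that, for large $T$, \eqref{refl} implies $\|f^\lambda\|_1\le\frac12T^{-K_1}$.

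Put $w=(u-u_\lambda)_+\one_{\{t>\lambda\}}\in H^1(\R^N)$ and $\zeta=(1-\dist_\infty(\cdot,P)/\delta)_+$. Then $\zeta w$ vanishes outside $H_\lambda$. Testing
\[
-\Delta(u-u_\lambda)+\Psi_\lambda(u-u_\lambda)+(\Psi-\Psi_\lambda)u=0
\]
with $\zeta^2w$, we find
\[
\Q\big((\zeta w)_\lambda\big)+\int(\Psi-\Psi_\lambda)uw\zeta^2=\int|\nabla\zeta|^2w^2\le\delta^{-2}T^{-K}.
\]
Since $\Q\ge0$, \eqref{refl} gives $\int_P(t-\lambda)uw\le\gamma^{-1}\delta^{-2}T^{-K}\le T^{1-K}$.

If $x\in P\cap\{t>\lambda\}$, both $x$ and $x^\lambda$ belong to $F^{4\delta}$, so that $f^\lambda=(u^2-u_\lambda^2)_+\le2uw$ at $x$. Outside $P$ we use $f^\lambda\le\rho$ and \eqref{H1}. In the layer $P\cap\{0<t-\lambda<T^{-K/2}\}$ we use $f^\lambda\le T^b$. Altogether
\[
\|f^\lambda\|_1\le T^{-K}+CT^{N-1+b-K/2}+2T^{1-K/2}\le\tfrac12T^{-K_1}.
\]

\textbf{Step 3.} The function $\lambda\mapsto\|f^\lambda\|_1$ is continuous on $[-\delta,\delta]$, and it is at most $T^{-K}$ for $\lambda\ge0$. By Steps 1 and 2 it takes no value in $(\frac12T^{-K_1},T^{-K_1}]$. Hence \eqref{refl} holds for all $|\lambda|\le\delta$. Letting $t\downarrow\lambda$, we conclude that
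\[
\partial_e\Psi\ge\gamma/2\quad\text{on }F^\delta .
\]
If $\varphi$ vanishes outside $F^{\delta/2}$, translating it inwards gives
\[
0\le\Q\big(\varphi(\cdot+\tfrac\delta2e)\big)
=\int\big(|\nabla\varphi|^2+\Psi(\cdot-\tfrac\delta2e)\varphi^2\big)
\le\Q(\varphi)-\frac{\gamma\delta}4\|\varphi\|_2^2 .
\]
We apply Lemma \ref{agmon} with $S=F^{\delta/4}$, $r=\delta/4$ and $\sigma=\gamma\delta/4$. Since $\sigma r^2$ is a constant multiple of $T^{2-s}$ and $s<2$, the conclusion follows.
\end{proof}

\begin{proposition}\label{mass}
There are $L_0,M_0$ such that, for every admissible potential with $L\ge L_0$, every axially symmetric positive solution satisfies $M\le M_0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence with $L\to\infty$ and $M\to\infty$. As $V$ is even in $x_1$, we may assume $\mu(\{x_1\ge0\})\ge M/2$. Let $m_*>1$ be a constant, depending only on $N,\alpha,\bar\kappa$, to be fixed in Step 1. Define
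\[
R=\min\big\{r\ge L:\ \mu(\{x_1\le r\})\ge m_*\big\},\qquad S=\{te_1:-L\le t\le R\}.
\]

\textbf{Step 1. The mass lies close to the segment $S$.} Let $T\ge1$ be the smallest number such that
\begin{equation}\label{T1}
\mu(\R^N\setminus S^t)\le t^{-K-1}\qquad\text{for all }t\ge T .
\end{equation}
It exists because $u$ decays exponentially. We claim that $T=o(R)$.

If not, $T/R$ is bounded away from zero along a subsequence. Then $T\to\infty$, and equality holds in \eqref{T1} at $t=T$. By \eqref{local}, the box $P=S^T$ satisfies \eqref{H1}. We shall prove that
\begin{equation}\label{faces}
\mu(F^{\delta/4})=O(T^{-\infty})\qquad\text{for every face $F$ of $P$}.
\end{equation}
These sets cover $S^{33T/32}\setminus S^T$. So \eqref{faces} leads to the contradiction
\begin{equation}\label{contra}
T^{-K-1}=\mu(\R^N\setminus P)\le O(T^{-\infty})+\big(\tfrac{33}{32}T\big)^{-K-1}.
\end{equation}
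For each face, the mass outside $P$ contributes $o(T^{-s-1})$ to \eqref{field}.

\emph{The face with $e=e_1$.} For $x\in F^{3\delta}$ and $y\in P\setminus F^{4\delta}$ we have
\[
T/8\le x_1-y_1\le3(R+T),\qquad |x'-y'|\le3\sqrt N\,T .
\]
So the integrand in \eqref{field} is at least $c_0(R+T)^{-s-1}$, with $c_0=c_0(N,\alpha)>0$. Moreover $\mu(P\setminus F^{4\delta})\ge m_*-1$. On $F^{3\delta}$ we have $W=0$ and $|\nabla V|\le2^{s+1}s\bar\kappa(R+T)^{-s-1}$. We fix $m_*$ by $A_\alpha c_0(m_*-1)=2^{s+2}\bar\kappa$. Then \eqref{H2} holds, and Lemma \ref{planes} gives \eqref{faces} for this face.

\emph{The other faces.} Now $\mu(\{x\cdot e\le0\})\ge M/2$, by our normalization if $e=-e_1$ and by axial symmetry if $e\perp e_1$. Hence on $F^{3\delta}$,
\[
-\partial_e\phi_F\ge cMT^{-s-1},\qquad |v'(|x|)|\le CT^{-s-1}.
\]
If $e=-e_1$, then $W=0$ on $F^{3\delta}$, and \eqref{H2} holds because $M\to\infty$. If $e\perp e_1$, then $|\partial_eW|\le C/(LT\log T)$ on $F^{3\delta}$ by (A2). In this case \eqref{H2} holds provided $MT^{-s}\log T\ge L^{-1/2}$.

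It remains to treat $e\perp e_1$ when $MT^{-s}\log T\to0$. Let $|x'|\ge T/2$, and let $\pi$ be the uniform probability measure on the sphere $\{z:z_1=x_1,\ |z'|=|x'|\}$. This sphere has dimension $N-2\ge s$, so $\pi(B_r(y))\le\min\{1,C(r/T)^s\}$ for all $y$ and $r$. With $\eps=T^{-b}$, where $b$ is as in the proof of Lemma \ref{planes}, this gives
\[
\int\min\{|z-y|^{-s},\eps^{-s}\}\,d\pi(z)=s\int_\eps^\infty\frac{\pi(B_r(y))}{r^{s+1}}\,dr\le CT^{-s}\log T .
\]
Since $\phi$ is axially symmetric and $u^2\le T^b$,
\[
\phi(x)=\int\phi\,d\pi\le CT^b\eps^\alpha+CMT^{-s}\log T\to0 .
\]
Thus $\Psi\ge1/2$ on $F^\delta$, and \eqref{faces} follows from Lemma \ref{agmon}. The claim is proved.

\textbf{Step 2. A heavy cluster near $Re_1$ is isolated.} Let $\Sigma=\{0\le x_1\le R-1\}$. We first check that
\begin{equation}\label{slab}
\mu(\Sigma)\le m_* .
\end{equation}
If $R>L$, this follows from the definition of $R$. If $R=L$, Step 1 and \eqref{local} give $M\le CL^s$. As $V\ge e^L$ on $\Sigma\cap S^L$, Lemma \ref{basic}(1) and \eqref{T1} then yield $\mu(\Sigma)\le Ce^{-L}L^{sq}+L^{-K-1}\to0$.

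Let $Q_r=\{Re_1\}^r$ be the cube of half side $r$ centred at $Re_1$. By \eqref{T1} and \eqref{slab}, $\mu(Q_T)\ge M/2-m_*-1$. Using \eqref{local} we get
\begin{equation}\label{heavy}
\mu(Q_T)\ge M/3,\qquad M\le CT^s=o(R^s).
\end{equation}

By \eqref{slab}, the images of $\mu|_\Sigma$ under $x\mapsto x_1/R$ converge weakly, along a subsequence, to a finite measure $\nu$ on $[0,1]$. Given a small $\eps_0>0$, fix $\eta\in(0,\frac14)$ with $\nu([1-3\eta,1))<\eps_0$. For fixed $\theta\in(0,\eta/3)$ consider the nested slabs
\[
\Sigma_j=\{1-j\eta\le x_1/R\le1-(4-j)\theta\},\qquad j=1,2,3 .
\]
Eventually $\mu(\Sigma_3)<\eps_0$. If $\varphi$ vanishes outside $\Sigma_2$, then \eqref{hardy} and \eqref{heavy} give
\[
\int\phi\varphi^2=\int(I_\alpha*\varphi^2)\,d\mu
\le C\eps_0\|\varphi\|_{H^1}^2+A_\alpha M(\theta R)^{-s}\|\varphi\|_2^2\le\tfrac12\|\varphi\|_{H^1}^2,
\]
provided $\eps_0=\eps_0(N,\alpha)$ is small. So $\Q(\varphi)\ge\frac14\|\varphi\|_2^2$, and Lemma \ref{agmon} gives $\mu(\Sigma_1)=O(R^{-\infty})$. Put $\Omega=Q_{\eta R}$. Since $\Omega\setminus Q_{3\theta R}\subset\Sigma_1\cup(\R^N\setminus S^{3\theta R})$, we obtain
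\begin{equation}\label{gap}
\mu(\Omega\setminus Q_{3\theta R})=O(R^{-K-1})\qquad\text{for each fixed }\theta\in(0,\eta/3).
\end{equation}

\textbf{Step 3. Such a cluster cannot exist.} Choose $z$ so that the hyperplane $x_1=z$ divides $\Omega$ into two parts of equal mass. By \eqref{slab}, \eqref{heavy} and \eqref{gap}, we have $z\ge R-1$ and $z-R=o(R)$. Let $\tilde T\ge1$ be the smallest number such that
\[
\mu(\Omega\setminus\{ze_1\}^t)\le t^{-K}\qquad\text{for all }t\ge\tilde T .
\]
The left hand side vanishes for $t\ge R$, so \eqref{gap} shows that $\tilde T=o(R)$. The cube $P=\{ze_1\}^{\tilde T}$ has mass at least $M/3-1$. Hence \eqref{local}, with $y=(z+2)e_1$, gives $M\le C\tilde T^s$. In particular $\tilde T\to\infty$, $\mu(\Omega\setminus P)=\tilde T^{-K}$, and \eqref{H1} holds with $\tilde T$ in place of $T$.

Let $F$ be any face of $P$, and let now $\delta=\tilde T/8$. The half of $P$ opposite to $F$ has mass at least $M/6-1$. The complement of $\Omega$ is at distance at least $\eta R/2$ from $F^{3\delta}$. So \eqref{field} gives, on $F^{3\delta}$,
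\[
-\partial_e\phi_F\ge cM\tilde T^{-s-1}-C\tilde T^{-s-1-K}-CM(\eta R)^{-s-1}\ge\tfrac c2M\tilde T^{-s-1},
\]
whereas $|v'(|x|)|\le CR^{-s-1}$ there.

Finally, $\partial_eW\ge0$ on $F^{3\delta}$. If $e=e_1$, then $x_1>L$ on this set and $W=0$. If $e\ne e_1$ and $F^{3\delta}$ meets $\{x_1<L\}$, then $R\le2L$ and $\tilde T=o(L)$. In that case $W=e^L\beta(x_1-L)$ on $F^{3\delta}$, which is nonincreasing in $x_1$ and independent of $x'$.

Thus Lemma \ref{planes} applies to every face. As in \eqref{contra}, we reach the contradiction $\tilde T^{-K}\le O(\tilde T^{-\infty})+(\frac{33}{32}\tilde T)^{-K}$.
\end{proof}

\subsection{Asymptotic analysis}

In this subsection $V$ is admissible, $L\ge L_0$, and $u$ is an axially symmetric positive solution. By Proposition \ref{mass}, all quantities in Lemma \ref{basic}(1) are uniformly bounded. The set
\[
\K=\{\phi\ge1/4\}
\]
is compact and nonempty. We put $d(u)=\min_{x\in\K}|x|$.

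\begin{lemma}\label{set}
After increasing $L_0$, there are constants $r_0,m_0,C_0>0$ such that every $y\in\K$ satisfies
\[
\mu(B_{r_0}(y))\ge m_0,\qquad |y'|\le C_0,\qquad |y_1|\ge L-C_0 .
\]
Moreover, $\K$ is covered by at most $M_0/m_0$ balls of radius $2r_0$ centred in $\K$.
\end{lemma}

\begin{proof}
For $0<\eps<r_0$ we have
\[
\tfrac14\le\phi(y)\le C\eps^\alpha+A_\alpha\eps^{-s}\mu(B_{r_0}(y))+A_\alpha M_0r_0^{-s}.
\]
Taking $\eps$ small and $r_0$ large gives the first inequality. Hence a subset of $\K$ whose points have mutual distances at least $2r_0$ has at most $M_0/m_0$ elements. This gives the covering. It also bounds $|y'|$, since $\K$ is invariant under rotations about the axis and $N\ge3$. Finally, suppose that $L$ is large and $|y_1|\le L-1-r_0$. Then $V\ge e^L$ on $B_{r_0}(y)$, which is incompatible with $\int V\,d\mu\le C$.
\end{proof}

\begin{proposition}\label{force}
For every $\eps>0$ there is $D(\eps)\ge1$ such that
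\[
d(u)\ge D(\eps)\quad\Longrightarrow\quad k\big(d(u)^2\big)\le\kappa_*+\eps .
\]
\end{proposition}

\begin{proof}
Suppose that along a sequence $d=d(u)\to\infty$ and $k(d^2)>\kappa_*+\eps$.

\textbf{Step 1. Decomposition into bumps.} By Lemma \ref{set}, along a subsequence there are numbers $z_1<\dots<z_J$, with $J\ge1$ fixed and $z_{i+1}-z_i\to\infty$, such that the balls $B_C(z_ie_1)$ cover $\K$ and each of them meets $\K$. In particular $\min_i|z_i|=d+O(1)$ and $|z_i|\ge L-C$. Outside $\K$ we have $-\Delta u+\frac12u\le0$. By comparison,
\begin{equation}\label{exp}
u(x)\le C\sum_{i=1}^Je^{-|x-z_ie_1|/2}.
\end{equation}
The functions $u(\cdot+z_ie_1)$ converge, weakly in $H^1$ and strongly in $L^2_{\rm loc}$, to bounded functions $U_i\ge0$. These are nonzero by Lemma \ref{set}. By \eqref{exp}, $\phi(\cdot+z_ie_1)\to\Phi_i=I_\alpha*U_i^2$ locally uniformly.

We claim that $|z_i|-L\to\infty$. If not, then $L\to\infty$, and we may assume that $z_i>0$ and $L-z_i\to\tau\in\R$. The potentials $V(\cdot+z_ie_1)$ tend locally uniformly to $+\infty$ in $\{x_1<\tau\}$, and to $1$ in $H=\{x_1>\tau\}$. As $\int V\,d\mu$ is bounded, $U_i\in H_0^1(H)$ and
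\[
-\Delta U_i+U_i=\Phi_iU_i\quad\text{in }H .
\]
By regularity $U_i\in H^2(H)\cap C^1(\overline H)$. Multiplying by $\partial_1U_i$, as in \cite{EL}, we get
\[
\int_{\partial H}(\partial_1U_i)^2=-\iint\partial_1I_\alpha(x-y)U_i^2(x)U_i^2(y)\,dx\,dy=0,
\]
because $\partial_1I_\alpha$ is odd. This contradicts Hopf's lemma and proves the claim.

Therefore each $U_i$ is a positive solution of \eqref{Pinf}. Lemma \ref{unique} gives $\|U_i\|_2^2=m$.

\textbf{Step 2. The forces on one bump.} Let $z_i>0$, and let $r_i$ be the minimum of $z_i$ and of the distances $|z_i-z_j|$, $j\ne i$. Take $\chi_i=\chi((x-z_ie_1)/r_i)$, where $\chi\in C_c^\infty(B_{1/2})$, $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Multiplying the equation by $2\chi_i\partial_1u$ gives
\begin{equation}\label{poho}
\int\chi_i\,\partial_1(V-\phi)\,d\mu
=\int\Big(2\partial_1u\,\nabla u\cdot\nabla\chi_i-(|\nabla u|^2+\Psi u^2)\partial_1\chi_i\Big)=O(r_i^{-\infty}).
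\end{equation}
The last bound follows from \eqref{exp} and the Caccioppoli inequality
\[
\int\zeta^2(|\nabla u|^2+Vu^2)\le C\int(\zeta^2+|\nabla\zeta|^2)u^2,
\]
whose constant depends only on $\|\phi\|_\infty$.

If the support of $\chi_i$ meets $\{x_1<L\}$, then $z_i<2L$ and $|x'|<L$ on it. So in every case $\partial_1W\le0$ on this support. Since $k$ is nonincreasing, (A1) yields
\begin{equation}\label{push}
-\int\chi_i\,\partial_1V\,d\mu\ge s\,k(2z_i)\int\chi_i\frac{x_1}{|x|^{s+2}}\,d\mu
=(sm+o(1))\frac{k(2z_i)}{z_i^{s+1}} .
\end{equation}
Using again that $\partial_1I_\alpha$ is odd, we have
\begin{equation}\label{pull}
\begin{split}
-\int\chi_i\,\partial_1\phi\,d\mu
&=-\iint\partial_1I_\alpha(x-y)\chi_i(x)(1-\chi_i(y))\,d\mu(x)\,d\mu(y)\\
&=sA_\alpha m^2\sum_{j\ne i}\frac{\sgn(z_i-z_j)}{|z_i-z_j|^{s+1}}+o(r_i^{-s-1}).
\end{split}
\end{equation}
To justify the second equality, note that $|\nabla I_\alpha|*u^2$ is bounded. So, by \eqref{exp}, restricting $x$ to $B_{r_i/8}(z_ie_1)$ produces an exponentially small error. After this restriction the kernel is $O(r_i^{-s-1})$. For fixed $\varrho$, the mass outside the balls $B_\varrho(z_je_1)$ is $O(e^{-\varrho/2})$, and inside these balls the kernel is asymptotic to its value at the centres. Passing to the limit and then letting $\varrho\to\infty$ gives \eqref{pull}.

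From \eqref{poho}, \eqref{push} and \eqref{pull} we deduce
\begin{equation}\label{balance}
\frac{k(2z_i)}{z_i^{s+1}}\le A_\alpha m\sum_{j\ne i}\frac{\sgn(z_i-z_j)}{|z_i-z_j|^{s+1}}+o(r_i^{-s-1}).
\end{equation}
The reflected inequality holds for the negative centres.

\textbf{Step 3. The two innermost bumps.} Denote the positive centres by $a_1<a_2<\cdots$ and the negative ones by $-b_1>-b_2>\cdots$. By symmetry we may assume that there is a positive centre. For $z_i=a_1$, \eqref{balance} reads
\begin{equation}\label{inner}
\frac{k(2a_1)}{a_1^{s+1}}+\sum_{j\ge2}\frac{A_\alpha m}{(a_j-a_1)^{s+1}}
\le\sum_{j\ge1}\frac{A_\alpha m}{(a_1+b_j)^{s+1}}+o(r_i^{-s-1}).
\end{equation}
The left hand side is at least $c\,r_i^{-s-1}$. Hence there is a negative centre, and $a_1+b_1\le Cr_i\le Ca_1$. In particular the error in \eqref{inner} is $o((a_1+b_1)^{-s-1})$.

The same holds with the letters $a$ and $b$ exchanged. So $a_1$ and $b_1$ are both $O(d)$, and $k(2a_1),k(2b_1)\ge k(d^2)>\kappa_*+\eps$. We add the two inequalities. The terms with $j\ge2$ can be dropped, because $a_j-a_1<a_j+b_1$ and $b_j-b_1<b_j+a_1$. What remains is
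\[
(\kappa_*+\eps)\Big(\frac1{a_1^{s+1}}+\frac1{b_1^{s+1}}\Big)\le\frac{2A_\alpha m+o(1)}{(a_1+b_1)^{s+1}} .
\]
By convexity, $a_1^{-s-1}+b_1^{-s-1}\ge2^{s+2}(a_1+b_1)^{-s-1}$. Therefore $\kappa_*+\eps\le2^{-s-1}A_\alpha m=\kappa_*$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
We take an admissible potential with $h$ nonincreasing, so that (i) holds. By Lemma \ref{set}, if $L\ge L_0$ then any axially symmetric positive solution has $d(u)\ge L-C_0$.

If $\kappa>\kappa_*$, let $\bar\kappa=\kappa$, $k\equiv\kappa$ and $\eps=(\kappa-\kappa_*)/2$. Then $v(r)=\kappa r^{-s}$ for $r\ge1$, and (ii) holds because $W$ has compact support. For $L\ge\max\{L_0,D(\eps)+C_0\}$, a solution would contradict Proposition \ref{force}.

If $\kappa=\kappa_*$, let $\bar\kappa=\kappa_*+2$. Choose an increasing sequence $D_n\to\infty$ with $D_n\ge D(1/n)$, and recall that $D(\cdot)$ does not depend on $k$. Then choose a smooth nonincreasing $k$, with values in $[\kappa_*,\bar\kappa]$ and limit $\kappa_*$, such that
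\[
k(D_{n+1}^2)>\kappa_*+\tfrac1n\qquad\text{for all }n\ge1 .
\]
By (A1), $r^sv(r)\to\kappa_*$, which is (ii). Let $L\ge\max\{L_0,D_1+C_0\}$. A solution would satisfy $D_n\le d(u)\le D_{n+1}$ for some $n$. Then $k(d(u)^2)>\kappa_*+1/n$, again contradicting Proposition \ref{force}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{exist} shows that (b) implies (a). If $\kappa\ge\kappa_*$, then (a) fails for the group $G_0$ and the potential of Theorem \ref{thm1}, since $G_0$-invariant functions are axially symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $k\equiv\bar\kappa>\kappa_*$. The proof of Theorem \ref{thm1}(iii) did not use the monotonicity of $h$. So, for large $L$ and any $h$ as in (A2), there is no axially symmetric positive solution.

Choose $h$ equal to $-1/4$ on some interval of length $2L$. For large $L$, the set $\{V\le7/8\}$ then contains a ball of radius $L-1$. Cutting off $\omega$, we find a fixed $\varphi\in C_c^\infty(\R^N)\setminus\{0\}$ with $\max_{t>0}\I_{7/8}(t\varphi)<c_\infty$. Translating $\varphi$ into that ball gives $c_V^G<c_\infty$ for the trivial group $G$. By Lemma \ref{compact}, \eqref{PV} has a positive least action solution.
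\end{proof}

\appendix
\section{Quoted results}

We state both results only for the quadratic nonlinearity and under \eqref{range}.

\begin{lemma}[Proposition 3.1 in \cite{CCS}]\label{compact}
Let $G$ be a closed subgroup of $O(N)$ with $\ell(G)<\infty$, and let $V$ be $G$-invariant and satisfy \eqref{V1}. On the $G$-invariant functions, $\I_V$ satisfies the Palais--Smale condition at every level below $\ell(G)c_\infty$. Consequently, if $c_V^G<\ell(G)c_\infty$, then \eqref{PV} has a positive $G$-invariant solution of action $c_V^G$.
\end{lemma}

The last assertion follows from Ekeland's principle, as in \cite[Section 4.2]{MPS}.

\begin{lemma}[Theorem 1.3 in \cite{FLZ}]\label{unique}
Every positive solution of \eqref{Pinf} is a translate of $\omega$.
\end{lemma}

This is also contained in \cite{XZZ}. For $N=3$ and $\alpha=2$ it follows from \cite{Lieb,MaZhao}.

\end{document}
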